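\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dres}{dres}

\title[Mahler discrete residues for commuting operators]{Mahler discrete residues and summability for commuting operators in several variables}
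\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_1,\dots,\sigma_r$ be commuting monomial substitutions in $n$ variables, such as the Mahler operators $x_i\mapsto x_i^{p_i}$, and let $\lambda_1,\dots,\lambda_r$ be non-zero constants. We attach to a rational function $f$ discrete residues that vanish exactly when $f=\sum_i(\lambda_i\sigma_i(g_i)-g_i)$ for some rational functions $g_i$. This generalizes the theorems of Arreche and Zhang for one Mahler operator in one variable. We show that summability is decidable whenever the group generated by the operators has no unipotent Jordan block of size three or more, and in particular whenever their matrices are diagonalizable. The threshold is sharp: with blocks of size three the problem encodes Hilbert's tenth problem over $\Q$.
\end{abstract}

\keywords{Mahler operator, monomial maps, partial fractions, discrete residues, multivariate summability, decidability}

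\maketitle

\section{Introduction}

A rational function has a rational antiderivative exactly when its residues vanish. Chen and Singer \cite{CS12} found the counterpart of this criterion for shifts and $q$-dilations. Arreche and Zhang \cite{AZ22} found it for the Mahler operator: their Mahler discrete residues of $f(x)$ vanish exactly when $f(x)=g(x^p)-g(x)$ for a rational function $g$. In \cite{AZ24} they extended this to $f(x)=p^kg(x^p)-g(x)$ with $k\in\Z$. Multiple sums call for several variables and several operators, and this is the case treated here.

Let $\K$ be an algebraically closed field of characteristic zero and let $x=(x_1,\dots,x_n)$. A \emph{monomial operator} is a $\K$-endomorphism $\sigma$ of $\K(x)$ with
\[\sigma(x^u)=q^ux^{Tu}\qquad(u\in\Z^n),\]
where $q\in(\K^\times)^n$ and $T$ is a non-singular integer matrix. Fix commuting monomial operators $\sigma_1,\dots,\sigma_r$, with data $(q_i,T_i)$, and constants $\lambda_1,\dots,\lambda_r\in\K^\times$. We call $f\in\K(x)$ \emph{summable} if
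\begin{equation}\label{eq:sum}
f=\sum_{i=1}^r\bigl(\lambda_i\sigma_i(g_i)-g_i\bigr)\qquad\text{for some }g_1,\dots,g_r\in\K(x).
\end{equation}
This covers the partial Mahler operators $x_i\mapsto x_i^{p_i}$, several radices acting on one variable, Mahler's matrix substitutions, and mixtures with $q$-dilations.

For $n=r=1$, the equation \eqref{eq:sum} for a Mahler operator can also be solved by the algorithms of \cite{CDDM}. For shifts, the multivariate problem was solved by Chen and Singer \cite{CS14} in two variables and by Chen, Du and Fang \cite{CDF} in general. Chen, Du, Fang and Wang \cite{CDFW} recently added $q$-dilations. We know of no earlier criterion or decision procedure for two or more Mahler operators.

One condition governs decidability. Through the $\sigma_i$, the group $G=\Z^r$ acts linearly on $\Theta=\Q\otimes_\Z(\K^\times\cdot x^{\Z^n})$, the group of monomials with coefficients made into a $\Q$-vector space. The condition is
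\begin{equation}\tag{J}\label{J}
\ker(g-1)^3=\ker(g-1)^2\quad\text{on }\Theta,\text{ for every }g\in G.
\end{equation}
It holds, for arbitrary $q_i$, if the $T_i$ are diagonalizable over $\mathbb C$: in that case $(g-1)^3\theta=0$ forces $(g-1)\theta$ to be a constant, which $g$ fixes. If all $q_i=1$, it says that no product $T_1^{a_1}\cdots T_r^{a_r}$ has a Jordan block of size at least three with eigenvalue $1$.

In algorithmic statements, $\K$ is the algebraic closure of an explicitly given finitely generated field. We define the residues in Section~\ref{sec:def} and prove the following in Section~\ref{sec:proof}.

\begin{mthm}\leavevmode
\begin{enumerate}
\item For any commuting monomial operators, the Mahler discrete residues of $f\in\K(x)$ are $\K$-linear in $f$, and almost all of them are zero. They all vanish if and only if $f$ is summable.
\item There is an algorithm which, given operators satisfying \eqref{J}, the $\lambda_i$, and $f_1,\dots,f_m\in\K(x)$, computes the space of all $c\in\K^m$ such that $\sum_jc_jf_j$ is summable.
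\item Fix $p\ge2$. Without \eqref{J}, Hilbert's tenth problem over $\Q$ reduces to the summability problem. This is so even if $q_i=1$ and $\lambda_i=1$ for all $i$, every eigenvalue of every $T_i$ equals $p$, all Jordan blocks in $G$ have size at most three, and $f$ is one of the variables.
\end{enumerate}
\end{mthm}

By the recent preprint \cite{OAI}, no algorithm decides whether an integer polynomial has a rational zero. Granting that result, which our proofs do not use, the problem in (3) is undecidable. Commutativity cannot be dropped either (Remark~\ref{rem:noncomm}). We make no claim about complexity.

As in \cite{CS14,CDF,CDFW}, we add up polar parts along orbits and pass to a stabilizer acting in fewer variables. Those papers use partial fractions with respect to one variable. In our setting the operators need not preserve any such decomposition, and a function can be non-summable although its polar parts cancel along every orbit of hypersurfaces (Example~\ref{eg:shintani}). We therefore construct an equivariant partial fraction decomposition with respect to a whole block of variables. It produces additional residues in higher codimension, which involve Steinberg modules.

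\section{Preliminaries}

We write $\mu\subset\K^\times$ for the group of roots of unity. The groups $G$ and $H$ are finitely generated abelian, their modules are $\K$-vector spaces, and $\otimes$ is over $\K$ unless indicated otherwise.

\subsection{Coinvariants}

For a $G$-module $X$ put $X_G=X/\sum_{g}(g-1)X$. Suppose that $G$ permutes the summands of $X=\bigoplus_\tau X_\tau$, with stabilizers $G_\tau$. Then
\begin{equation}\label{eq:shapiro}
X_G\simeq\bigoplus_{\tau\bmod G}(X_\tau)_{G_\tau},\qquad f\mapsto\Bigl(\sum_{g\in G/G_\tau}(g^{-1}f)_\tau\Bigr)_\tau.
\end{equation}

To \emph{solve} $X$ means to compute the $\K$-linear relations among the classes in $X_G$ of finitely many given elements. A $G$-module is of \emph{finite type} if it is given as a finitely presented module over a polynomial ring over $\K$, with $G$ acting by module automorphisms. Finitely generated $\K[G]$-modules are examples. Finite type is preserved by tensor products, restriction to subgroups and extension of scalars. Such modules can be solved with Gr\"obner bases.

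We use two further known algorithms. Multiplicative dependence in a finitely generated field of characteristic zero can be decided, and a relation found \cite[\S7]{EG}. For commuting invertible rational matrices $g_1,\dots,g_r,a$, the set of $e\in\Z^r$ with $\prod g_i^{e_i}=a$ can be computed \cite{BBCIL}.

\subsection{Monomial fields}

Since $\mu$ is divisible, we can write $\K^\times=\mu\times C$, where $C$ is a $\Q$-vector space. In computations $C$ is built on demand. A new constant either depends multiplicatively on the current basis, or is added to that basis together with a compatible system of roots.

\begin{defn}
Let $\Theta\supseteq C$ be a $\Q$-vector space with $n=\dim\Theta/C<\infty$. Let $G$ act linearly on $\Theta$ and trivially on $C$, so that no root of unity other than $1$ is an eigenvalue of an element of $G$. Write $x^\theta$ for $\theta\in\Theta$ in multiplicative notation, with $x^c=c$ for $c\in C$. These monomials span a ring $\K[\Theta]\simeq\K[x_1^\Q,\dots,x_n^\Q]$. Its fraction field $\K(\Theta)$, with the action of $G$, is a \emph{monomial field} of \emph{rank} $n$.
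\end{defn}

For a subspace $S\subseteq\Theta$ we define $\K[S]$ and $\K(S)$ in the same way. Every finite subset of $\Theta$ lies in a finite-dimensional $G$-stable subspace. By the eigenvalue condition, a vector that is periodic under $g\in G$ is fixed by $g$.

\begin{lem}\label{lem:normal}
Given the $\sigma_i$ and $\lambda_i$, one can construct a monomial field $F$ of rank $n$, a one-dimensional $G$-module $M$, and a linear map $\iota:\K(x)\to F\otimes M$ such that $f$ is summable if and only if $\iota(f)$ vanishes in $(F\otimes M)_G$. If the $\sigma_i$ satisfy \eqref{J}, so does $F$.
\end{lem}

\begin{proof}
Put $s_i=\lambda_i\sigma_i$ and $\nu=\prod_i(1+s_i+\dots+s_i^{k-1})$ for some $k\geq1$. If $f$ is summable for the $s_i$, then $\nu f$ is summable for the $s_i^k$. The converse holds because $\nu f-k^rf$ is summable for the $s_i$. So we may replace $f$ and $s_i$ by $\nu f$ and $s_i^k$.

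Take $k$ sufficiently divisible. Then the eigenvalues of the $T_i^k$ generate a torsion-free group. The $\sigma_i$ come from commuting self-maps of $(\K^\times)^n=\mu^n\times C^n$, which act on the two factors separately and preserve a finite subgroup of $\mu^n$. On this subgroup their $k$-th powers are commuting idempotent maps, so they have a common fixed point $\xi$. After the substitution $x\mapsto\xi x$ we may thus assume $q_i\in C^n$. The operators now preserve $C\cdot x^{\Z^n}$, and extend to an action of $G=\Z^r$ on $F=\K(\Theta)$, where $\Theta=C\oplus\Q^n$. Let the generators of $G$ act on $M=\K$ by the $\lambda_i$.

It remains to show that $f\in\K(x)$ is summable if it is so in $F$. Put $s=s_1\cdots s_r$. The field $F$ is algebraic over the $G$-stable subfield $F^*=\bigcup_js^{-j}\K(x)$. The normalized trace $F\to F^*$ commutes with $G$, so $f$ is summable in $F^*$. Then $s^jf$ is summable in $\K(x)$ for large $j$. So is $s^jf-f$, and hence so is $f$.
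\end{proof}

\subsection{Binomials, primes, and orbits}

A \emph{binomial} is an element $1-\zeta x^\theta$ with $\zeta\in\mu$ and $\theta\notin C$. Binomials split indefinitely into binomials, so no prime element of $\K[\Theta]$ divides one. The next lemma goes back to Ritt and Gourin \cite{Gou}.

\begin{lem}\label{lem:factor}
Every non-zero element of $\K[\Theta]$ is a finite product of a unit, binomials and prime elements. Such a factorization can be computed.
\end{lem}

\begin{proof}
It suffices to treat an irreducible Laurent polynomial $P$ whose Newton polytope has dimension $e\ge2$. After a monomial change of variables, $P$ involves only $e$ variables. Let $Q$ be an irreducible factor of $P$ with exponents in $\frac1t\Z^e$, scaled so that one of its terms is $1$. Let $m$ be the index of $\Z^e$ in the lattice generated by $\Z^e$ and the exponents of $Q$. Then $Q$ has $m$ Galois conjugates, pairwise non-associate, and their product is associate to $P$. The volumes of the Newton polytopes therefore satisfy
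\[v:=e!\operatorname{vol}(P)=m^e\,e!\operatorname{vol}(Q)\ge m^{e-1}\geq m.\]
So the exponents of $Q$ lie in $\frac1{v!}\Z^e$, whatever $t$ is. The irreducible factors for $t=v!$ thus remain irreducible for all multiples of $t$, and are prime in $\K[\Theta]$.
\end{proof}

We consider primes up to units and write them as
\begin{equation}\label{eq:prime}
P=1+\sum_{j=1}^l\zeta_jx^{\theta_j},\qquad\zeta_j\in\mu,\quad 0,\theta_1,\dots,\theta_l\text{ distinct modulo }C.
\end{equation}

\begin{lem}\label{lem:orbit}
For vectors in a finite-dimensional rational representation of $G$, for finite-dimensional subspaces of $\Theta$, and for primes, one can compute the set of $g\in G$ carrying one given object to another. The stabilizer $G_P$ of the prime \eqref{eq:prime} fixes every $\theta_j$.
\end{lem}

\begin{proof}
Let $v,v'$ be vectors. The image of $\Q[G]$ in $\operatorname{End}(\Q[G]v)$ is commutative, so it contains at most one $a$ with $av=v'$. We must solve $g=a$ in this algebra, which \cite{BBCIL} does. For subspaces we use Pl\"ucker vectors and must solve $g=ta$ with $t\in\Q^\times$. Taking determinants confines $t$ to the group generated by $-1$ and finitely many known primes, and we add these scalars to the generators. For prime elements there are finitely many ways to match terms, and each gives a problem about the vector $(\theta_1,\dots,\theta_l)\in\Theta^l$. Finally, $G_P$ permutes the finitely many differences of $0,\theta_1,\dots,\theta_l$. These are periodic, hence fixed.
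\end{proof}

\section{Equivariant partial fractions}

This section provides the two decompositions on which the residues rest, Propositions~\ref{prop:binomial} and~\ref{prop:prime}. Condition \eqref{J} is not needed here.

Let $F=\K(\Theta)$ have positive rank. Choose a maximal $G$-stable subspace $\Theta'\subsetneq\Theta$ containing $C$, and put $V=\Theta/\Theta'$ and $d=\dim V$. Since $V$ is simple, we may identify it with a number field $L\subset\mathbb C$ on which $G$ acts through a character $\chi:G\to L^\times$. Put $N=\ker\chi$. If $g\notin N$, then $\chi(g)$ is not a root of unity. Define
\[E=\K(\Theta'),\qquad R=E[\Theta]=\bigoplus_{v\in V}R_v,\qquad A=R\Bigl[\frac1{1-x^\theta}:\theta\notin\Theta'\Bigr].\]
Here $E[S]$ denotes the $E$-span of $x^S$, and $R_v=Ex^\theta$ for any lift $\theta$ of $v$. Every binomial is a unit of $A$.

\subsection{The Laurent part}

\begin{lem}\label{lem:laurent}
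There is a $G$-equivariant $E$-linear projection $\rho:F\to R$ that maps $\K(S)$ onto $E[S]$ whenever $\Theta'\subseteq S\subseteq\Theta$. It can be chosen computable.
\end{lem}

\begin{proof}
For $z\in\mathbb C^\times$, order $V$ by declaring $v>_z0$ when $(\operatorname{Re}(v/z),\operatorname{Im}(v/z))$ is lexicographically negative. Write $f=Q/P$ with $P,Q\in R$, and let $P_{v_0}$ be the lowest homogeneous component of $P$. Then
\[f=QP_{v_0}^{-1}\sum_{j\geq0}(1-P/P_{v_0})^j\]
is the expansion of $f$ in the field of series with well-ordered support. Let $[f]_{z,u}\in R_u$ be its component of degree $u$. It is $E$-linear in $f$, and $g[f]_{z,u}=[gf]_{\chi(g)z,\chi(g)u}$.

The expansion depends on $z$ only through $v_0$. So the unit circle, minus finitely many points, is a union of arcs $I$ on which it is constant. Pick $z_I\in I$, let $|I|$ be the length of $I$ divided by $2\pi$, and fix a $\Q$-linear map $\epsilon:\mathbb R\to\Q$ with $\epsilon(1)=1$. Put
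\[\rho(f)=\sum_{u\ne0}[f]_{u,u}+\sum_I\epsilon(|I|)\,[f]_{z_I,0}.\]

We check that the first sum is finite. If $[f]_{u,u}\ne0$, then $u=u_0+s$, where $u_0\in\operatorname{supp}Q-v_0$ and $s$ lies in the monoid generated by $\operatorname{supp}P-v_0$. Since $\operatorname{Re}(s/u)\le0$, we get $1\le\operatorname{Re}(u_0/u)$. Hence $|u|\le|u_0|$ and $|s|\le2|u_0|$. The non-zero generators of the monoid lie in an open half-plane, so there are finitely many such $s$ for each $v_0$.

Equivariance follows from the rotation invariance of $|I|$, and the other algebraic properties are immediate. The endpoints of the arcs are algebraic numbers. So the $\Q$-linear relations among the $|I|$ and $1$ are computable from multiplicative relations, and $\epsilon$ can be built on demand.
\end{proof}

\subsection{Binomial poles}

\begin{defn}
A \emph{frame} is a list $b=(w_1,\dots,w_c)$ in $\Theta$, with $c\geq0$, that is linearly independent modulo $\Theta'$. Its span $W$ is a \emph{flat}. We put
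\[A_b=R\bigl[(1-x^{aw_i})^{-1}:a\in\Q^\times,\ 1\le i\le c\bigr].\]
The frame is \emph{adapted} to the complete flag of $W$ whose $j$-th member is spanned by $w_1,\dots,w_j$.
\end{defn}

\begin{lem}\label{lem:pf}
Let $\Theta=S\oplus\Q\eta$ with $S\supseteq\Theta'$, and let $A'$ be defined like $A$ with $S$ in place of $\Theta$.
\begin{enumerate}
\item $A=A'\otimes_EB$ for an $N$-stable $E$-subspace $B\subseteq A$.
\item $A$ is the sum of the $A_b$ over all frames $b$.
\item Fix a complete flag in a flat $W$. For every basis $b'$ of $W$, the ring $A_{b'}$ lies in the sum of the $A_b$ with $b$ adapted to this flag.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $A$ is the union over $m\geq1$ of the rings $A'[z^{\pm1},(z-\gamma)^{-1}:\gamma\in\mu x^S]$, where $z=x^{\eta/m}$. The elements $\gamma$ and their non-zero differences are units of $A'$. By partial fractions, each of these rings is therefore free over $A'$, with basis
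\[z^j\quad(j\in\Z),\qquad(1-z/\gamma)^{-j}\quad(j\ge1,\ \gamma\in\mu x^S).\]
Let $B_m$ be the $E$-span of this basis. It is $N$-stable, because $N$ preserves $S$ and multiplies $z$ by elements of $x^{\Theta'}$. Also $B_m\subseteq B_{mm'}$, by the partial fraction decomposition of $(1-Z^{m'})^{-j}$ over $\K$. So $B=\bigcup B_m$ satisfies (1).

Each basis element involves at most one binomial, so (2) follows by induction on $d$. The same induction along the given flag, with $(W,0,\K)$ in place of $(\Theta,\Theta',E)$, gives (3).
\end{proof}

We attach three spaces to a flat $W$ of dimension $c$.
\begin{itemize}
\item $\cS(W)$ is the space of locally constant, compactly supported $\K$-valued functions on $\widehat W=\Hom(W,\mu)$. It is the union, over lattices $\Lambda\subset W$, of the spaces of finitely supported functions on $\Hom(\Lambda,\mu)$.
\item $\Omega(W)$ is the space of polynomial $c$-forms in variables $t_w$ that depend linearly on $w\in W$. Its graded dual is $\Omega(W)^\vee$.
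\item $\St(W)$ is the \emph{Steinberg module}. Consider the simplicial chain complex spanned in degree $j\geq0$ by the flags of $j$ proper non-zero subspaces of $W$. Then $\St(W)$ is its space of cycles in the top degree $c-1$. We put $\St(0)=\K$.
\end{itemize}
A basis $b$ of $W$ gives the cycle $[b]\in\St(W)$, the alternating sum of the flags defined by the $c!$ orderings of $b$. The Solomon--Tits theorem \cite[Ch.~4]{AB}, valid over any field, says that the complex is exact below its top degree. It also says that the $[b]$, for $b$ adapted to a fixed flag and taken up to scaling, form a basis of $\St(W)$. Put
\[\cM(W)=\cS(W)\otimes\Omega(W)^\vee\otimes\St(W).\]

The stabilizer $G_W$ acts on $V$ through a subfield of $L$, hence semisimply. So we can choose subspaces $\Theta_W\supseteq\Theta'$ with $\Theta=W\oplus\Theta_W$ and $\Theta_{gW}=g\Theta_W$ for all $g\in G$.

For $f\in A$ and $\xi\in\widehat W$, substitute $\xi(w)\exp(t_w)$ for $x^w$, for all $w\in W$. The result $f_\xi$ is a quotient of power series over $\K(\Theta_W)$. Let $\phi$ be a complete flag of $W$, and let $t_1,\dots,t_c$ be the variables of an adapted basis. For $\omega\in\Omega(W)$, expand $f_\xi\omega$ over $\K(\Theta_W)((t_c))\cdots((t_1))$. The \emph{iterated residue} $\Res_\phi(f_\xi\omega)$ is the coefficient of $dt_1\wedge\dots\wedge dt_c/(t_1\cdots t_c)$. By the invariance of residues under change of variable, it depends only on $\phi$ (cf.~\cite{Sze}). Define
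\[\res_W(f):(\xi,\omega)\longmapsto\sum_\phi\Res_\phi(f_\xi\omega)\cdot\phi.\]

The graded pieces in the next result are familiar from hyperplane and toric arrangements \cite{BV,DP}; see \cite[App.~A]{CRR} for the link with Steinberg modules. What we need in addition is a splitting compatible with $G$.

\begin{prop}\label{prop:binomial}
We have $\res_W(f)\in\cM(W)\otimes\K(\Theta_W)$. The maps $(1\otimes\rho)\circ\res_W$ define an isomorphism of $G$-modules
\[\Phi:A\xrightarrow{\ \sim\ }\bigoplus_W\cM(W)\otimes E[\Theta_W]=\bigoplus_W\ \bigoplus_{u\in\Theta_W/\Theta'}\cM(W)\otimes R_u.\]
\end{prop}

\begin{proof}
Let $f=a/\prod_i(1-x^{mw_i})^k\in A_b$ with $a\in R$, and let $b_0$ be the sublist of those $w_i$ that lie in $W$. In $f_\xi$, the factor $1-x^{mw_i}$ becomes an invertible power series unless $w_i\in b_0$ and $\xi(mw_i)=1$. In that case it becomes $t_{w_i}$ times an invertible power series.

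The first residue along $\phi$ therefore vanishes unless the line of $\phi$ is spanned by a member of $b_0$. If it is so spanned, the residue is a form of the same shape on the quotient of $W$ by that line. By induction, $\res_W(f)=0$ unless $b_0$ is a basis of $W$, and then
\begin{equation}\label{eq:res}
\res_W(f)=\pi_{b_0}(f)\otimes[b_0].
\end{equation}
Here $\pi_{b_0}(f)(\xi,\omega)$ is the residue along the flag defined by $b_0$. It vanishes for $\omega$ of large degree. It depends only on the restriction of $\xi$ to some lattice, and vanishes unless $\xi$ is trivial on $mb_0$. This proves the first assertion, and shows that only finitely many $W$ contribute. Equivariance follows by transport of structure.

Filter $A$ by $A_{\le c}=\sum_{|b|\le c}A_b$, and the target by $\dim W\le c$. We have just seen that $\Phi$ respects these finite filtrations, so it suffices to show that it is bijective on graded pieces.

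Let $b$ be a basis of $W$. Then $A_b$ is the tensor product of $E[\Theta_W]$ and the rings $\K[\Q w_i][(1-x^{aw_i})^{-1}:a\in\Q^\times]$. Accordingly, $\pi_b$ is the tensor product of the identity and of the maps that take the principal parts of a function of one variable at all roots of unity. Each of the latter is onto $\cS(\Q w_i)\otimes\Omega(\Q w_i)^\vee$, with kernel $\K[\Q w_i]$. Hence $\pi_b$ maps $A_b$ onto $\cS(W)\otimes\Omega(W)^\vee\otimes E[\Theta_W]$, and its kernel lies in $A_{\le c-1}$.

Fix a complete flag in each flat of dimension $c$. By Lemma~\ref{lem:pf}, the $A_b$ with $b$ adapted span $A_{\le c}/A_{\le c-1}$. The corresponding $[b]$ form bases of the spaces $\St(W)$. Bijectivity now follows from \eqref{eq:res}.
\end{proof}

\subsection{Prime poles}

Let $\mathcal P$ be the set of primes \eqref{eq:prime} with some $\theta_j\notin\Theta'$. By Lemma~\ref{lem:factor}, $A$ is a unique factorization domain whose primes are the elements of $\mathcal P$. By Lemma~\ref{lem:orbit}, $G_P\subseteq N$ for $P\in\mathcal P$.

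\begin{prop}\label{prop:prime}
The ring $A$ is a direct summand of the $G$-module $F$. The natural map $F/A\to\bigoplus_{P\in\mathcal P}F/A_{(P)}$ is a split injection of $G$-modules.
\end{prop}

\begin{proof}
A regular Noetherian domain $D$ has an injective resolution by its Cousin complex $\cC^i(D)=\bigoplus_{\operatorname{ht}\fp=i}H^i_\fp(D_\fp)$. This complex is functorial for flat maps and commutes with \'etale base change \cite{Har}.

For a lattice $\Lambda\subset V$, let $A(\Lambda)$ be the localization of $\bigoplus_{v\in\Lambda}R_v$ at the binomials it contains. These rings are regular and Noetherian, and their union is $A$. The inclusions between them are finite \'etale Galois extensions, and $G$ permutes them. The direct limit of their Cousin complexes gives an exact sequence of $G$-modules
\begin{equation}\label{eq:cousin}
0\to A\to\cC^0(A)=F\to\cC^1(A)\to\dots\to\cC^d(A)\to0.
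\end{equation}
By Lemma~\ref{lem:factor} and the Chinese remainder theorem, $\cC^1(A)=\bigoplus_PF/A_{(P)}$. So it suffices to show that \eqref{eq:cousin} is split exact over $G$.

\smallskip
\emph{Step 1: \eqref{eq:cousin} has an $E$-linear, $N$-equivariant contracting homotopy.} This assertion only uses that $N$ acts trivially on $V$. We prove it by induction on $d$, the case $d=0$ being trivial. Take $S,\eta,A',B$ as in Lemma~\ref{lem:pf}. Let $D'=A'(\Lambda')$ for a lattice $\Lambda'\subset S/\Theta'$, and let $z=x^{\eta/m}$. Let $D$ be the localization of $D'[z]$ at $z$ and at all $z^j-\gamma$ with $j\geq1$ and $\gamma\in x^S\cap D'$. The rings $D$ are cofinal among the $A(\Lambda)$.

Let $\fq\subset D'$ be a prime of height $i$, and put $\cO=D'_\fq$ and $I=H^i_\fq(\cO)$. The primes of $D$ over $\fq$ are $\fq D$, of height $i$, and the closed points $\fp$ of the fibre, of height $i+1$. Localize $\cC^\bullet(D)$ at $D'\setminus\fq$ and take its $\fq$-power torsion. The result computes $H^\bullet_\fq(\cO)\otimes_{D'}D$, which is concentrated in degree $i$. This gives an exact sequence
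\begin{equation}\label{eq:fibre}
0\to I\otimes_{D'}D\to I\otimes_{D'}D_{\fq D}\to\bigoplus_\fp H^{i+1}_\fp(D_\fp)\to0,
\end{equation}
whose middle term is the summand of $\cC^i(D)$ at $\fq D$.

Let $Y_\fq$ be spanned by the elements $h\otimes a/b$, where $h\in I$, $a,b\in\cO[z]$, $\deg a<\deg b$, and $b$ is monic and coprime modulo $\fq$ to all the polynomials inverted in $D$. We claim that $Y_\fq$ is a complement to the first term of \eqref{eq:fibre}. Each element of $I$ is killed by some $\fq^e$, so we may work over the Artinian ring $\cO/\fq^e$. There, by Hensel's lemma, every denominator is a unit times $b_1b$, where $b$ is as above and $b_1$ is monic and invertible in $(\cO/\fq^e)\otimes_{D'}D$. The polynomials $b_1$ and $b$ are comaximal. The claim is thus the existence and uniqueness of partial fractions.

The description of the $Y_\fq$ is preserved when $\Lambda'$ grows and when $m$ is replaced by a multiple. It is also preserved by $N$, which multiplies $z$ by elements of $x^{\Theta'}$. Let $Y^i$ be the direct limit of the spaces $\bigoplus_{\operatorname{ht}\fq=i}Y_\fq$, and let $\delta$ be the differential of \eqref{eq:cousin}. By \eqref{eq:fibre}, $\delta$ followed by projection maps $Y^{i-1}$ bijectively onto the part of $\cC^i(A)$ at closed points of fibres. Therefore
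\[\cC^i(A)=\bigl(\cC^i(A')\otimes_{A'}A\bigr)\oplus Y^i\oplus\delta Y^{i-1}.\]
The last two summands form a contractible complex. The first summands form the subcomplex $\cC^\bullet(A')\otimes_EB$. Augmented by $A=A'\otimes_EB$, it is contractible by induction.

\smallskip
\emph{Step 2: for $i\ge1$, the $G$-module $\cC^i(A)$ is induced from $N$.} (Compare Roseblade's work on invariant primes of group rings \cite{Ros}.) The group $\Hom(V,\mu)$ acts on $A$ by multiplying monomials by roots of unity. The primes of $A$ over a given prime of $A(\Lambda)$ are conjugate under this group. So $\cC^i(A)$ is a direct sum indexed by conjugacy classes of non-zero primes $\mathfrak P\subset A$, and $G$ permutes the summands. We must show that an element $g\in G$ fixing such a class lies in $N$.

Choose $\xi\in\Hom(V,\mu)$ such that $h=\xi g$ fixes $\mathfrak P$. Choose a non-zero element $Q=\sum_j\zeta_jx^{\theta_j}$ of $\mathfrak P$ with as few terms as possible, and with first term $1$. Since $\mathfrak P\cap E=0$, some exponent $\theta=\theta_j$ lies outside $\Theta'$. In the residue field of $\mathfrak P$, each $h^k(Q)$ is a vanishing sum with no vanishing proper subsum. All the terms of these sums lie in one multiplicative group of finite rank.

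In characteristic zero, the equation $1+y_2+\dots+y_l=0$ has only finitely many solutions without vanishing subsums in a group of finite rank \cite{ESS}. Hence $h^k(x^\theta)\equiv h^{k'}(x^\theta)\pmod{\mathfrak P}$ for some $k\ne k'$. So $\mathfrak P$ contains $1-\zeta x^{(g^k-g^{k'})\theta}$ for some $\zeta\in\mu$. If $g\notin N$, the exponent lies outside $\Theta'$, and this element is a unit of $A$. That is impossible.

\smallskip
\emph{Step 3.} Let $Z^i\subseteq\cC^i(A)$ be the module of cocycles. By Frobenius reciprocity, a $G$-surjection onto a direct summand of a module induced from $N$ splits as soon as it splits over $N$. By Steps 1 and 2 this applies to $\cC^{d-1}(A)\to Z^d=\cC^d(A)$. Thus $Z^{d-1}$ is a direct summand of $\cC^{d-1}(A)$. We repeat the argument down to $F\to Z^1$.
\end{proof}

For $P\in\mathcal P$, let $\kappa(P)$ be the residue field of $A_{(P)}$. Choose a linear form $\ell:\Theta\to\Q$ that vanishes on $\Theta'$ but not on all the exponents of $P$. Define a derivation of $F$ by $\partial x^\theta=\ell(\theta)x^\theta$.

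\begin{lem}\label{lem:polar}
The map $(a_k)_{k\geq1}\mapsto\sum_k\partial^{k-1}(a_k/P)$ is an isomorphism of $G_P$-modules $\bigoplus_{k\ge1}\kappa(P)\to F/A_{(P)}$.
\end{lem}

\begin{proof}
The group $G_P$ fixes $P$, and it commutes with $\partial$ because $G_P\subseteq N$. If $P$ divided $\partial P$, the quotient would be constant, by comparison of Newton polytopes. It would be zero, by comparison of constant terms. But $\partial P\ne0$. So $\partial P$ is a unit of $A_{(P)}$, and $\partial$ maps $P^{-k}A_{(P)}/P^{1-k}A_{(P)}$ bijectively onto $P^{-k-1}A_{(P)}/P^{-k}A_{(P)}$ for each $k\ge1$.
\end{proof}

\section{Mahler discrete residues}

We first define the residues. We then prove the finiteness property that makes them computable, and examine the operators for which computation breaks down.

\subsection{Residues at primes and at flats}\label{sec:def}

Fix a $G$-equivariant projection $F\to A$, as Proposition~\ref{prop:prime} allows. Let $c_{W,u}:F\to\cM(W)\otimes R_u$ be this projection followed by the $(W,u)$-component of $\Phi$. Let $c_{P,k}:F\to\kappa(P)$ be the coefficient $a_k$ in Lemma~\ref{lem:polar}. For a $G$-module $M$, extend these maps to $F\otimes M$.

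\begin{defn}\label{defn:dres}
The \emph{Mahler discrete residues} of $f\in F\otimes M$ are the classes
\begin{align*}
\dres(f,P,k)&=\sum_{g\in G/G_P}c_{P,k}(g^{-1}f)&&\text{in }\bigl(\kappa(P)\otimes M\bigr)_{G_P},\\
\dres(f,W,u)&=\sum_{g\in G/G_{W,u}}c_{W,u}(g^{-1}f)&&\text{in }\bigl(\cM(W)\otimes R_u\otimes M\bigr)_{G_{W,u}}.
\end{align*}
Here $k\ge1$, and $P$ and $(W,u)$ run through representatives of the $G$-orbits. The residues of $f\in\K(x)$ are those of the element $\iota(f)$ of Lemma~\ref{lem:normal}.
\end{defn}

\begin{rem}
Let $n=r=1$, $\sigma(x)=x^p$ and $\lambda=1$. Then $A=F$ and $\mathcal P$ is empty. For $u\ne0$, the residue $\dres(f,0,u)$ is the sum of the Laurent coefficients of $f$ along a trajectory, as in \cite{AZ22}. The other flats are spanned by the exponents of $x/c$ with $c\in C$. The orbit of such a flat accounts for the poles in $\mu\cdot c^{p^\Z}$, which is a union of Mahler trees. Its stabilizer is trivial unless $c=1$, the torsion case of \cite{AZ22}.
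\end{rem}

\subsection{Reduction to finite type}

Call an $H$-module $X$ \emph{tame} if, from any finite set $\Sigma\subset X$, one can compute a module $Y$ of finite type and elements $y_s\in Y$ with the following property: there exist $H$-maps $X\to Y\to X$ such that $s\mapsto y_s\mapsto s$ for all $s\in\Sigma$. For any $H$-module $Z$, an element $\sum_ss\otimes z_s$ then vanishes in $(X\otimes Z)_H$ if and only if $\sum_sy_s\otimes z_s$ vanishes in $(Y\otimes Z)_H$. Tensor products of tame modules are tame.

\begin{prop}\label{prop:tame}
For every flat $W$ and every $H\subseteq G_W$, the $H$-module $\cM(W)$ is tame.
\end{prop}

\begin{proof}
We may assume $W\neq0$. Then $W$ is a vector space over the field $L_0=\Q[\chi(H)]$, and $H$ acts by scalars. The module $\Omega(W)^\vee$ is a direct sum of finite-dimensional modules, so it is tame. We treat the other two factors in turn.

\smallskip
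(1) \emph{The module $\cS(W)$.} Identify $\mu$ with $\Q/\Z$ and choose an $L_0$-basis of $W$, of size $m$. Then $\widehat W$ becomes the $m$-th power of the ring of finite adeles of $L_0$. Write $L_\fp$ and $\cO_\fp$ for the completions of $L_0$ and of its ring of integers. Choose an integer $e\geq1$ such that:
\begin{itemize}
\item the functions in $\Sigma$ are supported on $e^{-1}\prod\cO_\fp^m$ and are periodic under $e\prod\cO_\fp^m$;
\item $\chi(H)$ consists of units at all $\fp\nmid e$.
\end{itemize}
For $\fp\mid e$, let $Y_\fp$ be the space of locally constant, compactly supported functions on $L_\fp^m$ that are invariant under the compact group $U_\fp=1+e^2\mathrm{Mat}_m(\cO_\fp)$. Embed $Y=\bigotimes_{\fp\mid e}Y_\fp$ in $\cS(W)$ by using the indicator function of $\cO_\fp^m$ at all other primes. Then $\Sigma\subset Y$. We obtain an $H$-equivariant projection onto $Y$ by setting the components at $\fp\nmid e$ equal to zero and averaging over $\prod U_\fp$.

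Let $\Pi$ act on $Y_\fp$ by $(\Pi\varphi)(\xi)=\varphi(\xi/\varpi)$, for a uniformizer $\varpi$. The orbits $O$ of $U_\fp$ on $\cO_\fp^m\setminus\varpi\cO_\fp^m$ are the finitely many cosets modulo $e^2$ in that set. The functions $\Pi^j1_O$, for $j\in\Z$, form a basis of the subspace of $Y_\fp$ of functions vanishing at $0$. So $Y_\fp$ is generated over $\K[\Pi^{\pm1}]$ by the $1_O$ and $1_{\cO_\fp^m}$, with the single relation $(1-\Pi)1_{\cO_\fp^m}=\sum_O1_O$. Since $H$ commutes with $\Pi$, the module $Y$ is of finite type.

\smallskip
(2) \emph{The module $\St(W)$.} We use an algebraic form of equivariant obstruction theory \cite{Bre}. For each of the finitely many subfields $k\subseteq L_0$, put $H_k=H\cap\chi^{-1}(k)$ and $n_k=\dim_kW$. A \emph{cell with label $k$} is a copy of $\K[H/H_k]$. A \emph{labelled complex} is a chain complex $Y$ of direct sums of cells such that, for each $k$, the cells whose labels contain $k$ form a subcomplex $Y^k$. Note that $H_k$ acts trivially on $Y^k$. Call $Y$ \emph{complete} if, for every $k$:
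\begin{itemize}
\item cells with label $k$ occur only in degrees $\le n_k-1$;
\item $Y^k$ is exact in degrees $<n_k-1$.
\end{itemize}

Let $X$ be the complex of flags that defines $\St(W)$. Label each flag by the largest subfield $k$ over which all its members are subspaces. Its stabilizer is then $H_k$, and $X^k$ is the complex of flags of $k$-subspaces. By the Solomon--Tits theorem, $X$ is complete.

Let $X'\subseteq X$ be spanned by the orbits of the flags occurring in $\Sigma$ and of their subflags, including the empty flag. It has finitely many cells. Both $X'$ and the groups $H_k$ are computable by Lemma~\ref{lem:orbit}. We enlarge $X'$ to an abstract labelled complex $Y$ as follows. For $j=0,1,\dots$ in turn, and for each $k$ with $j<n_k-1$, compute generators of the $\K[H]$-module of $j$-cycles of $Y^k$. For each generator, attach a cell of degree $j+1$ and label $k$ having that generator as boundary. This creates no new cycles in degrees $\le j$. Since $\K[H]$ is Noetherian, we end with a complete complex $Y$ having finitely many cells.

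The identity of $X'$ extends to chain maps $X\to Y$ and $Y\to X$ that respect the subcomplexes indexed by $k$. To see this, proceed by degree, and consider the generator of a cell outside $X'$ with label $k$ and degree $j\le n_k-1$. The image of its boundary is a $(j-1)$-cycle in the $k$-subcomplex of the target. By completeness it bounds an element of that subcomplex. This element is fixed by $H_k$, so it can serve as the image of the generator.

On top-degree cycles we obtain maps in both directions between $\St(W)$ and a computable finitely generated $\K[H]$-module. Both maps fix $\Sigma\subset X'$, as required.
\end{proof}

\subsection{Jordan blocks of size three}

Let $Q=(Q_1,\dots,Q_s)$ be integral quadratic forms on $\Z^l$, and put $\beta(a,b)=Q(a+b)-Q(a)-Q(b)$. Take variables $t=(t_1,\dots,t_s)$, $x=(x_1,\dots,x_l)$ and $y$. Let $a\in U=\Z^l$ act on $\K(t,x,y)$ by
\begin{equation}\label{eq:theta}
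t\mapsto t,\qquad x^b\mapsto t^{\beta(a,b)}x^b,\qquad y\mapsto t^{Q(a)}x^ay.
\end{equation}
This is an action by monomial operators whose matrices $T$ satisfy $(T-1)^3=0$. Let $\tau_1,\dots,\tau_l$ be the standard generators. Let $\sigma_0$ raise every variable to the $p$-th power; it commutes with $U$.

\begin{prop}\label{prop:quadric}
The function $y$ is summable for $\sigma_0,\sigma_0\tau_1,\dots,\sigma_0\tau_l$, with all $\lambda_i=1$, if and only if $Q(a)=0$ for some non-zero $a\in\Z^l$.
\end{prop}

\begin{proof}
Since $\sigma_0\tau_i-1=(\sigma_0-1)\tau_i+(\tau_i-1)$, we may use the operators $\sigma_0,\tau_1,\dots,\tau_l$ instead. If $Q(a)=0$ and $a\ne0$, then $a$ fixes $x^a$. Hence $y=a(h)-h$ for $h=y/(x^a-1)$, and $y$ is summable.

Now suppose that $Q$ has no non-trivial zero but that $y=(\sigma_0-1)g+\sum_i(\tau_i-1)h_i$. Put $k=\K(t)$, $D=k[x^{\pm1}]$ and $K=k(x)$. Expand at $y=\infty$, and let $g_m\in Ky^m$ be the terms of $g$. In the coinvariants $(Ky^m)_U$ we find $y=-g_1$ and $g_{p^j}=\sigma_0(g_{p^{j-1}})$ for $j\ge1$. So $y^m$ vanishes in $(Ky^m)_U$ for some large $m=p^j$. We show that this is impossible.

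We begin with an observation. Let $H\subseteq U$, and let $X$ be an $H$-equivariant $D$-module that is a direct sum of eigenspaces $X_\psi$, for characters $\psi:H\to k^\times$. Then $Xy^m:=X\otimes_DDy^m$ is free over $k[H]$. Indeed, $a\in H$ maps $X_\psi y^m$ onto $X_{\psi\psi_a}y^m$, where $\psi_a(b)=t^{m\beta(a,b)}$. For $a\ne0$ we have $\psi_a(a)=t^{2mQ(a)}\ne1$, so $H$ permutes the summands freely.

The module $Dy^m$ is free over $k[U]$ with a basis containing $y^m$, so $y^m\ne0$ in $(Dy^m)_U$. It therefore suffices to prove
\begin{equation}\label{eq:H1}
H_1\bigl(U,(K/D)y^m\bigr)=0.
\end{equation}
The truncated Cousin complex $\cC^{\ge1}(D)$ has cohomology $K/D$, placed in degree $1$. Consider the bounded double complex
\[\mathcal B^{-j,i}=\bigoplus_{\fp_0\supsetneq\dots\supsetneq\fp_j\ne0}\Gamma_{\fp_0}\cC^i(D).\]
The sum is over chains of primes of $D$, and $\Gamma_\fp$ denotes $\fp$-power torsion. The second differential is the alternating sum of the maps that omit one prime. For the summand of $\cC^i(D)$ at a prime $\fp\neq0$, this differential gives the chain complex of the poset of non-zero primes contained in $\fp$. That poset has a greatest element. So the total complex of $\mathcal B$ is quasi-isomorphic to $\cC^{\ge1}(D)$.

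For fixed $j$, the cohomology of $\mathcal B^{-j,\bullet}$ in degree $i$ is $\bigoplus H^i_{\fp_0}(D)$. It vanishes unless $i\ge\operatorname{ht}\fp_0\ge j+1$. Let $H$ be the stabilizer of a chain. Then $\fp_0$ is generated by eigenvectors of $H$, and the \v Cech complex on these generators shows that $H^i_{\fp_0}(D)$ is a sum of eigenspaces. By the observation, $\bigoplus H^i_{\fp_0}(D)y^m$ is free over $k[U]$.

Thus, after twisting by $y^m$, the total complex is a finite iterated extension of free $k[U]$-modules placed in degrees $i-j\ge1$. Its derived coinvariants therefore vanish in degree $0$. This is \eqref{eq:H1}.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of (1)]
By Propositions~\ref{prop:binomial} and~\ref{prop:prime}, we have a split injection of $G$-modules
\[F\longrightarrow\bigoplus_{P}F/A_{(P)}\ \oplus\ \bigoplus_{W,u}\cM(W)\otimes R_u.\]
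It remains injective after tensoring with $M$ and taking coinvariants. By \eqref{eq:shapiro} and Lemma~\ref{lem:polar}, the components of the resulting linear map are the residues of Definition~\ref{defn:dres}. Now apply Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of (2)]
By Lemma~\ref{lem:normal}, it suffices to solve $F\otimes M$ for every monomial field $F$ satisfying \eqref{J} and every $M$ of finite type. We argue by induction on the rank $n$, for all constant fields at once. For $n=0$ the module is of finite type.

\smallskip
\emph{Enlarging the constants.} Let $C\subseteq\Theta_1\subseteq\Theta_2\subseteq\Theta$, and let $H\subseteq G$ preserve $\Theta_2$ and fix $\Theta_1$ pointwise. Let $P$ be zero or a prime of $\K[\Theta_1]$. Let $\kappa_i$ be the fraction field of $\K[\Theta_i]/(P)$, and let $\K_1$ be an algebraic closure of $\kappa_1$.

Since $(P)$ contains no binomial, $\Theta_1$ embeds in $\K_1^\times$, and it extends to a complement of $\mu$. So $\K_1\otimes_{\kappa_1}\kappa_2$ is a monomial field for $H$ over $\K_1$, of rank $\dim\Theta_2/\Theta_1$. Its space of exponents is the direct sum of $\Theta_2$ and a trivial representation, so it satisfies \eqref{J}. Coinvariants commute with extension of scalars, and the intersection of a given subspace of $\K_1^m$ with $\K^m$ is computable. Hence, if $\dim\Theta_2/\Theta_1<n$, we can solve $\kappa_2\otimes M'$ for every $H$-module $M'$ of finite type. We can also do so after twisting by a character $H\to\kappa_1^\times$.

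\smallskip
\emph{Residues at primes.} Let $f_1,\dots,f_m\in F\otimes M$. By Lemmas~\ref{lem:factor} and~\ref{lem:orbit}, we can list their prime poles, sort these into orbits, and compute representatives of all $\dres(f_j,P,k)$. Apply the preceding construction with $H=G_P$, $\Theta_2=\Theta$, and $\Theta_1$ spanned by $C$ and the exponents of $P$. It solves $\kappa(P)\otimes M$. So we can compute the space of linear combinations of the $f_j$ whose residues at primes all vanish. Replace the $f_j$ by a basis of this space.

By Proposition~\ref{prop:prime}, each $f_j$ now has the same class in $(F\otimes M)_G$ as some $a_j\in A\otimes M$. We find such an $a_j$ by enumerating candidates together with certificates; the search terminates because one exists. By the same proposition, $(A\otimes M)_G$ injects into $(F\otimes M)_G$. It remains to find the relations among the $a_j$ in $(A\otimes M)_G$.

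\smallskip
\emph{Residues at flats.} We compute $\Phi(a_j)$ from Lemma~\ref{lem:pf} and \eqref{eq:res}, and sort the pairs $(W,u)$ into orbits by Lemma~\ref{lem:orbit}. We must then solve the module $\cM(W)\otimes R_u\otimes M$ for $H=G_{W,u}$. By Proposition~\ref{prop:tame}, it suffices to solve $R_u\otimes M'$ with $M'$ of finite type. If $u=0$, then $R_u=E$ is a monomial field of smaller rank, and we are done.

If $u\ne0$, then $\chi(H)=1$. By primary decomposition, $u$ has a lift $\theta$ in the subspace of $\Theta$ on which $H$ acts unipotently. On that subspace, \eqref{J} gives $(h-1)^2=0$ for all $h\in H$. Consequently
\[0=(hh'-1)^2=2(h-1)(h'-1)\qquad(h,h'\in H).\]
So $(h-1)\theta$ lies in the subspace $\Theta_1$ of $H$-fixed vectors of $\Theta'$. Therefore $R_u=Ex^\theta$ is the twist of $E$ by the character $h\mapsto x^{(h-1)\theta}\in\K(\Theta_1)^\times$. We conclude by enlarging the constants, with $\Theta_2=\Theta'$ and $P=0$.
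\end{proof}

\begin{proof}[Proof of (3)]
We use a classical device (cf.~\cite[Ch.~7]{Mat}). A polynomial equation over $\Q$ is equivalent to a system of integral equations of degree at most two, in unknowns $z_1,\dots,z_e$. Homogenize these to quadratic forms with a new unknown $z_0$, and add the two forms
\[u^2-2v^2-z_0^2,\qquad u^2-z_1^2-\dots-z_e^2-w_1^2-\dots-w_4^2.\]
A rational zero with $z_0=0$ has $u=v=0$, and so is trivial. Conversely, a solution of the original system extends to a zero with $z_0=1$: take a large solution of Pell's equation and apply the four-square theorem. So the equation has a rational solution if and only if these forms have a common non-trivial integer zero. Now apply Proposition~\ref{prop:quadric}.
\end{proof}

\begin{rem}\label{rem:noncomm}
Without commutativity, summability is undecidable even when all Jordan blocks have size at most two. By Mihailova's theorem \cite{Mih}, some finitely generated subgroup $\Gamma$ of $\mathrm{SL}_2(\Z)\times\mathrm{SL}_2(\Z)$ has undecidable membership problem. Let the ambient group act monomially on $x_1,\dots,x_4$ and trivially on $z$. The polynomial $P=x_1+2x_2+3x_3+4x_4$ has trivial stabilizer. If $\gamma\in\Gamma$, then $f=(z-P)^{-1}-(z-\gamma P)^{-1}$ is summable for the generators of $\Gamma$. If $\gamma\notin\Gamma$, it is not, because the $\Gamma$-invariant linear map $h\mapsto\sum_{g\in\Gamma}g^{-1}\Res_{z=gP}h$ takes the value $1$ at $f$.
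\end{rem}

\subsection{Mahler reduction}

Under \eqref{J}, part (2) also yields a normal form. Enumerate $\K(x)$, and keep each function that is linearly independent, modulo summable functions, of those kept before it. The retained functions span a complement to the summable ones. The projection $f\mapsto\bar f$ onto this complement is linear and computable, and $\bar f=0$ exactly when $f$ is summable. Certificates for $f-\bar f$ can then be found by enumeration.

\section{Examples}

In both examples $\lambda_i=1$. The first shows how summability depends on multiplicative relations between the radices. The second shows that flats of higher dimension are needed.

\begin{eg}
Let $\sigma_1(x,y)=(x^2,y)$ and $\sigma_2(x,y)=(x,y^p)$, and let $f=xy/(x^2-y^2)$. Take $E=\K(y^\Q)$, and let $W$ be spanned by the exponent of $x/y$. This is the only non-zero flat with $\res_W(f)\ne0$.

For $p=3$ the stabilizer of $W$ is trivial, since $2^a=3^b$ forces $a=b=0$. So $\dres(f,W,0)=\res_W(f)\ne0$, and $f$ is not summable. For $p=2$ the stabilizer is generated by $\sigma_1\sigma_2$, and $f$ is summable:
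\[f=(\sigma_1\sigma_2-1)\frac{y}{y-x}=(\sigma_1-1)\frac{y^2}{y^2-x}+(\sigma_2-1)\frac{y}{y-x}.\]
\end{eg}

\begin{eg}\label{eg:shintani}
Let $r=1$, $\sigma(x)=y$ and $\sigma(y)=y^3/x$. Let
\[f=\frac{y}{(1-x)(1-y)},\]
the generating function of a Shintani cone \cite{Shi} for $\Q(\sqrt5)$. The two polar curves of $f$ lie in one orbit, and the polar parts along this orbit cancel:
\[(1-x)\bigl(f+\sigma^{-1}f\bigr)\Big|_{x=1}=\frac{y}{1-y}+\frac1{1-1/y}=0.\]

Here $\Theta'=C$. Let $W$ be the $\sigma$-stable plane spanned by the exponents $e_1,e_2$ of $x,y$. Evaluation at $\xi=1$ and $\omega=dt_1\wedge dt_2$ is a $G$-map $\cM(W)\to\St(W)$, because the matrix of $\sigma$ has determinant $1$. It sends $\res_W(f)$ to $[e_1,e_2]=\ell-\sigma\ell$, where $\ell=\Q e_1$.

The group $G$ acts freely on the lines of $W$, so there is an integer-valued function $h$ on lines with $h(\sigma\ell')=h(\ell')+1$. The module $\St(W)$ consists of the combinations of lines whose coefficients sum to zero. Hence $h$ induces a $G$-invariant linear form on $\St(W)$, and its value on $\ell-\sigma\ell$ is $-1$. Thus $\dres(f,W,0)\ne0$, and $f$ is not summable.
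\end{eg}

\end{document}
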